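\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\pmul}{p_{\mathrm m}}
\newcommand{\pdet}{p_{\mathrm{det}}}

\begin{document}

\title{Quantum Key Distribution using Single-Photon Sources with Arbitrary Photon-Number Coherence and Inter-Pulse Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum-dot single-photon sources now distribute secret keys over installed fibre. However, the reported key rates assume that every pulse is a classical mixture of photon-number states, whereas a driven emitter can produce superpositions of photon numbers and entangle successive pulses. Here, we prove a finite-key bound for BB84 that allows arbitrary coherence and arbitrary entanglement among the pulses and the eavesdropper. It holds against general attacks and needs only a bound on the mean number of photon pairs per pulse, conditioned on the earlier photon numbers. For an in-line polarization modulator driven with eight levels, an explicit attack shows that the asymptotic cost of privacy amplification is optimal. With four levels, the same modulator can leak most of the key even at $g^{(2)}(0)=0$. Evaluated at the published parameters of the Copenhagen field trial, the bound gives 3.8 kbit/s without the assumption of incoherence, compared with the 2.95 kbit/s reported with it. Single-photon links can thus be secured without characterizing or suppressing the coherence of the emitter.
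\end{abstract}

\maketitle

\section{Introduction}

Semiconductor quantum dots (QDs) have become practical light sources for quantum key distribution (QKD). Zahidy \textit{et al.}~\cite{Zahidy} ran the BB84 protocol~\cite{BB84} with a QD over 18 km of installed fibre in Copenhagen and extracted 2.95 kbit/s of secret key at 9.6 dB of loss. Other experiments have added sharper finite-size statistics~\cite{Morrison}, intercity distances~\cite{Yang}, brighter and faster sources~\cite{Zhang,Dual}, and imperfectly characterized detectors~\cite{Corrigan}. Their key rates rest on the tagging argument of Gottesman, Lo, L\"utkenhaus and Preskill (GLLP)~\cite{GLLP}, in which each pulse has a definite photon number.

A resonantly driven emitter need not behave in this way. Its light can carry coherence between photon numbers~\cite{Loredo} and entanglement between time bins~\cite{Wein}. Ref.~\cite{Zahidy} excludes coherence by an explicit assumption, and other groups suppress it through the excitation scheme~\cite{Bozzio,Karli,Corrigan}. Continuous phase randomization permits very general sources~\cite{Zhao,Kawakami}, but the loss of an additional modulator cannot be compensated when the source emits single photons. Without randomization, the standard analytical tool is the quantum coin~\cite{GLLP,LoPreskill,Curras}. Recent work treats partially characterized states numerically~\cite{Wiesemann,Navarrete}, as well as pulses that depend on earlier settings~\cite{Curras26,Tupkary}. These analyses start from a round-by-round description of the emitted states. The direct treatment of entanglement between rounds is left as an open direction in Ref.~\cite{Curras}, which names QDs as a possible origin.

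In this work, we prove the security of decoy-free BB84 for an arbitrary joint state of all pulses, subject to one bound on photon pairs. We determine the exact asymptotic price of coherence, which is lower than the quantum coin charges. We also find a leak caused by the common phase of in-line modulators and close it by changing the drive waveform. Finally, we evaluate the bound at the parameters of Ref.~\cite{Zahidy}. The work is theoretical, and all new numbers are evaluations of the formulas below.

\section{Results}

\subsection{Transmitter and receiver}

Alice encodes the polarizations
\begin{equation}
\ket{P_k}=(\ket H+i^k\ket V)/\sqrt2,\qquad k\in\mathbb Z_4,
\end{equation}
where $H$ and $V$ are the axes of her modulator. The basis is $k \bmod 2$ and the bit is $\lfloor k/2\rfloor$.

\textit{Source.} A frame consists of $N$ pulses in any joint state, with any number of temporal and spectral modes per pulse. The state may be entangled with the eavesdropper, Eve, but does not depend on Alice's settings. A polarizer sets all light to $\ket{P_0}$ before the modulator, and polarization-independent loss in the transmitter is counted as part of the source. Let $m_i$ be the number of photons that an ideal counter would find in pulse $i$. We assume
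\begin{equation}\label{source}
\mathbb E\left[\tfrac12 m_i(m_i-1)\,\middle|\,m_1,\dots,m_{i-1}\right]\le\pmul .
\end{equation}
For independent photon counts of mean $\mu$, this holds with the usual $\pmul=g^{(2)}(0)\mu^2/2$. Eq.~\eqref{source} involves only the photon-number distribution. For example, every entangled state with at most one photon per pulse has $\pmul=0$.

\textit{Encoder.} For each pulse Alice independently draws a uniform $k$ and a private auxiliary label $j$ with probability $w_j$. She applies
\begin{equation}\label{encoder}
U_{kj}=e^{i(\phi_k+\xi_j)\hat m}\,i^{k\hat v},
\end{equation}
where $\hat m$ counts all photons and $\hat v$ counts the $V$ photons. The common phase $\phi_k+\xi_j$ is irrelevant for an incoherent source, but it matters here. We call the encoder \emph{one-arm} if this phase is zero, as when a Sagnac encoder~\cite{Agnesi} modulates only one component. We call it \emph{balanced} if
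\begin{equation}
c:=\Big|\sum_j w_je^{i\xi_j}\Big|=0 .
\end{equation}
Balancing is a minimal form of discrete phase randomization~\cite{Cao}.

An in-line modulator, the type used in Ref.~\cite{Zahidy}, shifts $H$ by $\kappa\theta$ and $V$ by $(1+\kappa)\theta$. The responses of the two axes of lithium niobate differ by a factor of roughly three, so $\kappa\approx1/2$. The drive levels $\theta=k\pi/2+2\pi j$ give $\phi_k=\kappa k\pi/2$ and $\xi_j=2\pi\kappa j$. For $\kappa=1/2$, a uniform $j\in\{0,1\}$ balances the encoder, and we call this the \emph{eight-level encoder}. For any $1/4\le\kappa\le3/4$, it is balanced by $j\in\{-1,0,1\}$ with $w_{\pm1}=1/(4\sin^2\pi\kappa)$. Neither choice adds an optical component.

\textit{Receiver.} In each round Bob's device acts as a channel that outputs either no detection or a qubit, followed by an ideal measurement in a uniformly random basis. This is the standard squashing description of threshold detectors of equal efficiency~\cite{Beaudry,Gittsovich}. All loss and noise outside the transmitter are attributed to Eve.

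\subsection{Secret key length}

After a frame has been measured, Alice and Bob announce detections and bases. They may also set aside each sifted bit with a fixed probability, to help choose an error-correcting code. A detected round is therefore kept with some probability $r\le1/2$. Let $n$ be the number of kept bits. Alice sends a syndrome of $\mathrm{leak}_{\mathrm{EC}}$ bits, for a code chosen from public data, and a verification hash of $\mathrm{leak}_{\mathrm{EV}}$ bits with collision probability at most $\epsilon_{\mathrm{cor}}$. If verification succeeds, Bob announces the number $K$ of bits that he corrected, and both parties apply two-universal hashing.

The bound has three parameters $\alpha,\beta,s>0$, fixed before the run. Define
\begin{equation}\label{G}
\frac1{\mathcal G(a,b)}=\frac1{e^a-1}-\frac1{1-e^{-b}},\qquad G=\mathcal G(s\alpha,s\beta),
\end{equation}
and require $0<G<\infty$. Put $\lambda_+=\ln(1+e^{-\alpha})$ and $\lambda_-=\ln(1+e^{\beta})$.

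\textbf{Result 1.} \textit{Let the source satisfy Eq.~\eqref{source} and let the encoder be one-arm or balanced. Then a key of length}
\begin{equation}\label{key}
l_{\mathrm{key}}=\Big\lfloor n-L-\mathrm{leak}_{\mathrm{EC}}-\mathrm{leak}_{\mathrm{EV}}-2\log_2\tfrac1{2\epsilon_{\mathrm{pa}}}\Big\rfloor-\nu_{\mathrm{auth}},
\end{equation}
\textit{where}
\begin{align}
L\ln2&=(n-K)\lambda_++K\lambda_-+\frac{N\Lambda+\ln(1/\epsilon_{\mathrm{ph}})}{s},\label{L}\\
\Lambda&=\tfrac12\,rG\pmul,\label{Lam}
\end{align}
\textit{is $\epsilon$-secure against general attacks, with $\epsilon=2\sqrt{\epsilon_{\mathrm{ph}}}+\epsilon_{\mathrm{pa}}+\epsilon_{\mathrm{cor}}+\epsilon_{\mathrm{auth}}$.}

Here $\epsilon_{\mathrm{ph}}$ and $\epsilon_{\mathrm{pa}}$ are freely chosen failure parameters. Authentication consumes $\nu_{\mathrm{auth}}$ bits and fails with probability at most $\epsilon_{\mathrm{auth}}$. No key is output if the length is not positive. The proof is given in Methods and completed in the Supplementary.

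The same proof gives two variants. Set $\alpha'=\ln2-\lambda_+$, $\beta'=\lambda_--\ln2$ and $G'=\mathcal G(s\alpha',s\beta')$. If the balance is imperfect, with $c<1$, and the conditional mean photon number is at most $\mu$, Result 1 holds with
\begin{equation}\label{LamC}
\Lambda=\tfrac12(1+3\tau)\,rG\pmul+rG'c^2\mu,\qquad \tau=\frac{4c^2}{1-c^2}.
\end{equation}
If the encoder is balanced and the conditional probability of three or more photons is at most $p_3$, it holds with
\begin{equation}\label{Lam3}
\Lambda=rG'\pmul+\tfrac32\,rGp_3 .
\end{equation}
For a source without photon-number coherence, Eq.~\eqref{Lam3} holds without its last term for every encoder of the form~\eqref{encoder}.

\subsection{The price of coherence}

Let $\pdet$ be the detection probability per pulse, $q$ the quantum bit error rate (QBER), $h$ the binary entropy, and $d=\pmul/(2\pdet)$. For $q,d>0$ with $(\sqrt q+\sqrt d)^2<(1-q)/2$, define
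\begin{equation}\label{chi}
\chi=\max_{q/2\le x\le q}\left[q\,h\Big(\frac xq\Big)+(1-q)\,h\Big(\frac{(\sqrt x+\sqrt d)^2}{1-q}\Big)\right].
\end{equation}

\textbf{Result 2.} \textit{As $N\to\infty$ with $n/N\to r\pdet$ and $K/n\to q$, the parameters of Result 1 can be chosen so that $L/n\to\chi$. Conversely, take the eight-level encoder, $\mu\le1$ and $\pdet\le\mu-\pmul$. There is a source of independent pulses with mean photon number $\mu$ that satisfies Eq.~\eqref{source}, and an attack that reproduces a depolarizing channel with detection probability $\pdet$ and QBER $q$, for which Eve's Holevo information per sifted bit equals $\chi$.}

The worst-case entropy of a sifted bit given Eve is therefore exactly $1-\chi$. Independent pulses attain it, so entanglement between pulses has no further asymptotic cost. Coherence does have a cost. At the Day 1 parameters of Ref.~\cite{Zahidy}, $\chi=0.356$, while the GLLP formula removes only $0.251$ bits per sifted bit. The GLLP rate thus cannot be extended to these sources. For the one-arm encoder we prove optimality only at $q=0$, where the exact cost is $h(d)$ and GLLP would charge $2d$ (see Methods).

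Some condition on the encoder is necessary, as the next result shows.

\textbf{Result 3.} \textit{Let an in-line modulator with $\kappa=1/2$ be driven with only the four levels $\theta=k\pi/2$, $k=0,\dots,3$. Let each pulse be $\sqrt{1-\mu}\,\ket0+\sqrt\mu\,\ket1$ with $\mu\le2/3$, so that $g^{(2)}(0)=0$. If $\pdet\le(1-1/\sqrt2)\mu$, Eve can reproduce an error-free lossy channel exactly while holding $h(\frac12+\frac1{2\sqrt3})\approx0.744$ bits of Holevo information per sifted bit.}

The attack works at any total loss above 5.4 dB. It does not show that the keys of Ref.~\cite{Zahidy} were exposed, since $\pi$-pulse excitation produces much less coherence than this state has. It shows that brightness and $g^{(2)}(0)$ alone cannot certify a four-level in-line transmitter.

\subsection{Application to field trial data}

Table~\ref{tab:res} evaluates Result 1 at the daily means published in Ref.~\cite{Zahidy}. We keep that work's frame size $n=2\times10^5$, multi-photon probability $\pmul=2.5\times10^{-6}$, reconciliation efficiency 1.17 and security parameter $10^{-10}$. The trial disclosed a further $0.1n$ sifted bits per frame, which corresponds to $r=5/11$.

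At this value of $r$, the secret key rate (SKR) exceeds the reported one by 29\% on Day 1 and by 21\% on Day 2, although the source may now be coherent and entangled. The proof does not use the disclosed sample. If the code can be chosen from earlier frames at the same efficiency, then $r=1/2$ and the Day 1 rate is 4.19 kbit/s. These figures assume that a balanced or one-arm encoder retains the measured QBER and count rate. By Eq.~\eqref{LamC}, an imbalance $c=0.01$ costs fewer than 2800 bits per frame on either day.

\begin{table}[t]
\centering
\begin{tabular}{l|c|c}
 & Day 1 & Day 2\\ \hline
QBER \cite{Zahidy} & 4.04\% & 3.83\%\\
Unsifted rate [kbit/s] \cite{Zahidy} & 25.7 & 19.7\\
Reported SKR [kbit/s] \cite{Zahidy} & 2.95 & 2.44\\ \hline
\multicolumn{3}{l}{\textit{Arbitrary coherence and entanglement}}\\
$L$ [bits] & 77\,330 & 78\,680\\
$l_{\mathrm{key}}$ [bits] & 65\,300 & 66\,200\\
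SKR, $r=5/11$ [kbit/s] & \textbf{3.81} & \textbf{2.96}\\
SKR, $r=1/2$ [kbit/s] & 4.19 & 3.26\\ \hline
\multicolumn{3}{l}{\textit{No coherence, as assumed in Ref.~\cite{Zahidy}}}\\
$L$ [bits] & 56\,500 & 55\,080\\
SKR, $r=5/11$ [kbit/s] & 5.03 & 4.02
\end{tabular}
\caption{Published field trial data and the key calculated from Eq.~\eqref{key}. Costs are rounded up, and key lengths and rates are rounded down. The inputs are listed in the Supplementary.}
\label{tab:res}
\end{table}

\section{Discussion}

The closest earlier analytical bound for coherent pulses is the quantum coin bound of Lo and Preskill~\cite{LoPreskill}, to which the proof of Ref.~\cite{Curras} reduces in the absence of qubit flaws. For the source of Result 2 at the Day 1 parameters, it removes 0.402 bits per sifted bit in the limit of infinite frames. Result 1 removes 0.387 bits at $n=2\times10^5$, and it also covers entangled pulses. Asymptotically, the key left after reconciliation rises from 0.313 to 0.359 bits per sifted bit. At zero QBER, the tolerable ratio $\pmul/\pdet$ rises from 0.586 to 1, which is also the GLLP limit for incoherent pulses. The gain comes from using both bases together: the error bit takes the role that the basis has in the usual coin argument.

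Several limits remain. As in Ref.~\cite{Zahidy}, the modulator is taken to apply the intended phases without memory, the detectors have equal efficiency, and the bases are unbiased. Light injection and the other device flaws treated in Refs.~\cite{Corrigan,Curras,Wiesemann} are not covered. For a source with memory, a time-averaged $g^{(2)}(0)$ does not establish Eq.~\eqref{source}, and the worst conditional value must be used. Result 2 concerns the entropy of the sifted key, so it does not exclude gains from noisy preprocessing or two-way post-processing. The eight-level drive spans $3.5V_\pi$ instead of $1.5V_\pi$, and its effect on the QBER has to be measured. We claim no experimental rate record.

We have shown that single-photon BB84 remains secure when the emitter is coherent and its pulses are entangled, and we have found the exact asymptotic cost for the eight-level encoder. At the parameters of a metropolitan link, the key is longer than the one previously extracted under the assumption of incoherence. The excitation of a QD can therefore be optimized for brightness and purity alone.

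\section{Methods}

\subsection{Single-photon source}

We replace Alice's random choices in each round by two registers in the state $\frac12\sum_{k,j}\sqrt{w_j}\,e^{-i\phi_k}\ket k\ket j$, which control $U_{kj}$. Measuring $k$ and discarding $j$ reproduces the protocol. If the pulse has $m$ photons, of which $v$ are $V$-polarized, the registers become $\ket{a_{m,v}}\ket{u_m}$, with
\begin{align}
\ket{a_{m,v}}&=\tfrac12\sum_k e^{i(m-1)\phi_k}\,i^{kv}\ket k,\\
\ket{u_m}&=\sum_j\sqrt{w_j}\,e^{im\xi_j}\ket j .
\end{align}
Different sequences $(\mathbf m,\mathbf v)$ label orthogonal subspaces of the light. The reduced state of all registers is therefore
\begin{equation}\label{rhoA}
\rho_A=\sum_{\mathbf m,\mathbf v}\Pr(\mathbf m,\mathbf v)\bigotimes_{i=1}^N\proj{a_{m_i,v_i}}\otimes\proj{u_{m_i}} .
\end{equation}
Every photon enters in $\ket{P_0}$, so given $\mathbf m$ the $v_i$ are independent and binomial with parameters $(m_i,1/2)$. Coherence and entanglement of the source do not appear in $\rho_A$, and no operation by Eve or Bob changes it. The idea that Alice's registers record photon-number information comes from Refs.~\cite{Sasaki,Kawakami}.

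We use three projectors on the registers. With $\ket{f_t}=\frac12\sum_ki^{kt}\ket k$, let
\begin{equation}
F=\proj{f_2}+\proj{f_3}.
\end{equation}
With $\ket{o_b}=(e^{-i\phi_b}\ket b+e^{-i\phi_{b+2}}\ket{b+2})/\sqrt2$ for $b=0,1$, let
\begin{equation}
F'=1-\proj{o_0}-\proj{o_1}.
\end{equation}
The third projector, $S$, acts on the auxiliary register. For a one-arm encoder, $S=1$. For $c<1$, $S$ projects onto the direction of $\ket{u_1}-\langle u_0|u_1\rangle\ket{u_0}$. The probabilities $S_m=\bra{u_m}S\ket{u_m}$ then satisfy
\begin{equation}\label{Sm}
S_0=0,\qquad S_1=1-c^2,\qquad S_2\le\tau,
\end{equation}
because $|\langle u_0|u_1\rangle|=|\langle u_1|u_2\rangle|=c$ and $|\langle u_0|u_2\rangle|\le1$.

Write $\langle\cdot\rangle_m$ for the expectation in $\ket{a_{m,v}}$, averaged over $v$. We need four facts.

(i) $\langle F\rangle_1=0$, since $\ket{a_{1,v}}=\ket{f_v}$ with $v\in\{0,1\}$.

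(ii) $\langle F\rangle_m\le3/4$ for $m\ge2$. Indeed, $v$ shifts the label $t$ cyclically, and two of the photons contribute an independent shift with probabilities $(\frac14,\frac12,\frac14,0)$. Any two adjacent labels thus have total probability at most $3/4$.

(iii) For a one-arm encoder $\ket{a_{m,v}}=\ket{f_v}$, so $\langle F\rangle_m\le\mathbb E[v(v-1)/2]=m(m-1)/8$.

(iv) $\langle F'\rangle_0=0$, and $\langle F'\rangle_m=1/2$ for $m\ge1$. The vacuum state $\ket{a_{0,0}}$ lies in the span of the $\ket{o_b}$. For $m\ge1$ the parity of $v$ is uniform, so the state within each basis is maximally mixed.

Now define the register operator
\begin{equation}
W=1+2r\big[G\,F\otimes S+G'\,F'\otimes(1-S)\big],
\end{equation}
and let $1+\omega(m)$ be its expectation given $m$. For a one-arm encoder, (iii) gives $\omega(m)\le\frac12rG\binom m2$.

For the other encoders we first show that $0<G'\le G/2$. We have $0<\alpha'=\frac\alpha2-\ln\cosh\frac\alpha2\le\frac\alpha2$ and $\beta'=\frac\beta2+\ln\cosh\frac\beta2\ge\frac\beta2$. The function $1/\mathcal G(a,b)$ decreases in $a$ and increases in $b$, and
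\begin{equation}
\frac1{\mathcal G(a/2,b/2)}=\frac{e^{a/2}+1}{e^a-1}-\frac{1+e^{-b/2}}{1-e^{-b}}\ge\frac2{\mathcal G(a,b)},
\end{equation}
which proves the claim. Eq.~\eqref{Sm} and facts (i), (ii) and (iv) then give
\begin{equation}
\begin{gathered}
\omega(0)=0,\qquad \omega(1)=rG'c^2,\\
\omega(2)\le rG'+\tfrac32\tau rG,\qquad \omega(m)\le\tfrac32rG\quad(m\ge3).
\end{gathered}
\end{equation}
In particular, $\omega(m)\le\frac12(1+3\tau)rG\binom m2$ for all $m\ge2$. In each of the cases \eqref{Lam}--\eqref{Lam3}, the conditional mean of $\omega(m_i)$ is therefore at most $\Lambda$. Conditioning successively in Eq.~\eqref{rhoA} yields
\begin{equation}\label{mgf}
\mathrm{tr}\big[\rho_AW^{\otimes N}\big]=\mathbb E\prod_i\big[1+\omega(m_i)\big]\le e^{N\Lambda}.
\end{equation}

Finally, suppose the source has no coherence, meaning that its joint state with Eve is invariant under a phase shift of any pulse. The common phases then have no effect, so we may take $\xi_j=2\pi j/J$ with $j$ uniform on $J\ge2$ values. This gives $\omega(0)=\omega(1)=0$ and $\omega(m)=rG'$ for $2\le m\le J$, while $m>J$ has conditional probability at most $2\pmul/J^2$. Eq.~\eqref{Lam3} thus holds with $2\pmul/J^2$ in place of $p_3$. Absorbing this term into $\epsilon_{\mathrm{ph}}$ and letting $J\to\infty$ removes it.

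\subsection{Phase-error patterns}

We use the following operator form of the coin inequality~\cite{GLLP,LoPreskill}. Let $C$ be Hermitian with $C^2=1$, let $C_\pm=(1\pm C)/2$, and let $\Pi$ be a projector with $\Pi C\Pi=0$. For $a,b>0$ with $0<\mathcal G(a,b)<\infty$,
\begin{equation}\label{lemma}
(e^a-1)\,C_+-(1-e^{-b})\,C_-\le2\,\mathcal G(a,b)\,(1-\Pi).
\end{equation}
To prove it, take a vector $\psi$ and put $\psi'=(1-\Pi)\psi$. The hypothesis gives $\|C_+\Pi\psi\|=\|C_-\Pi\psi\|$. By the triangle inequality,
\begin{align}
\|C_+\psi\|&\le\|C_-\psi\|+\|C_-\psi'\|+\|C_+\psi'\|\nonumber\\
&\le\|C_-\psi\|+\sqrt2\,\|\psi'\| .
\end{align}
By the Cauchy--Schwarz inequality, the square of the last line is at most
\begin{equation}
\Big[\frac1{1-e^{-b}}+\frac1{\mathcal G}\Big]\Big[(1-e^{-b})\|C_-\psi\|^2+2\mathcal G\|\psi'\|^2\Big].
\end{equation}
The first bracket equals $1/(e^a-1)$, and Eq.~\eqref{lemma} follows.

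Consider the state of the registers and of Bob's outputs after an arbitrary attack. Bob's basis is uniform, so whether a detected round is kept can be decided by an independent coin of bias $r$. In a kept round he measures in Alice's basis. Let $\sigma_k=\proj{P_k}-\proj{P_{k+2}}$ and define
\begin{align}
C&=\sum_k\proj k\otimes\sigma_k,\\
D&=\sum_k\ket{k+2}\bra k\otimes\big(\proj H-\proj V\big).
\end{align}
The outcome $C=-1$ is a bit error. The basis, $S$, $C$ and $D$ all commute, while $D$ flips Alice's bit. Hence $D$ is the observable complementary to the key~\cite{Koashi}.

Imagine measuring these four observables in every kept round. Assign to the round the weight $\lambda_C+X$, where $\lambda_C=\lambda_\pm$ for $C=\pm1$ and $X$ is given by
\begin{equation}\label{X}
\begin{array}{c|cc}
 & C=+1 & C=-1\\ \hline
S=1,\ D=+1 & 0 & 0\\
S=1,\ D=-1 & \alpha & -\beta\\
S=0 & \alpha' & -\beta'
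\end{array}
\end{equation}
For each fixed $(S,C)$, these weights obey
\begin{equation}\label{kraft}
\sum_{D=\pm1}e^{-(\lambda_C+X)}=1 .
\end{equation}

Let $M=1+r(e^{sX}-1)$ on a detected round and $M=1$ on an undetected one. We claim that $0\le M\le W$. Positivity holds because $r\le1$. The upper bound is immediate where $X=0$ or there is no detection. Since $F$ commutes with $D$, the two remaining blocks can be checked separately.

For $S=1$ and $D=-1$, the space is spanned by $\ket{f_1,H}$ and $\ket{f_0,V}$, on which $F=0$, and by $\ket{f_2,V}$ and $\ket{f_3,H}$, on which $F=1$. From $\sigma_k=i^k\ket V\bra H+i^{-k}\ket H\bra V$ we get
\begin{equation}
C\ket{f_1,H}=\ket{f_2,V},\qquad C\ket{f_0,V}=\ket{f_3,H}.
\end{equation}
Eq.~\eqref{lemma} applies with $\Pi=1-F$ and gives $e^{sX}-1\le2GF$.

For $S=0$, we have $\bra{o_b}C\ket{o_b}=(\sigma_b+\sigma_{b+2})/2=0$ and $\bra{o_0}C\ket{o_1}=0$. Eq.~\eqref{lemma} applies with $\Pi=1-F'$ and gives $e^{sX}-1\le2G'F'$. This proves the claim.

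It follows that $M^{\otimes N}\le W^{\otimes N}$. The expectation of $M^{\otimes N}$ is $\mathbb E\exp(s\sum X_i)$, with the sum taken over kept rounds. The operator $W^{\otimes N}$ acts only on Alice's registers, so Eq.~\eqref{mgf} bounds its expectation for every attack. Markov's inequality and Eq.~\eqref{L} give
\begin{equation}\label{tail}
\Pr\Big[\sum_{i\ \mathrm{kept}}(\lambda_{C_i}+X_i)>L\ln2\Big]\le\epsilon_{\mathrm{ph}} .
\end{equation}
The Supplementary derives Result 1 from Eqs.~\eqref{kraft} and \eqref{tail}.

\subsection{Asymptotic limit and optimal attack}

Put $y=(\sqrt x+\sqrt d)^2$ and
\begin{equation}
\alpha=\ln\frac{1-q-y}{y}>0,\qquad\beta=\ln\frac{x}{q-x}.
\end{equation}
The derivative of the bracket in Eq.~\eqref{chi} is $(\alpha\sqrt{y/x}-\beta)/\ln2$. It is positive at $x=q/2$ and tends to $-\infty$ as $x\to q$. The maximum is therefore interior and satisfies $\alpha\sqrt y=\beta\sqrt x$. We fix $x$ at this value. Then $\beta>\alpha$, $\sqrt x=\alpha\sqrt d/(\beta-\alpha)$ and $\sqrt y=\beta\sqrt d/(\beta-\alpha)$, so that
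\begin{equation}
\alpha y-\beta x=d\,\frac{\alpha\beta}{\beta-\alpha}.
\end{equation}
Take $s=N^{-1/2}$. Then $G/s\to\alpha\beta/(\beta-\alpha)$, and
\begin{equation}
\frac{L\ln 2}{n}\to\big[(1-q)\lambda_++\alpha y\big]+\big[q\lambda_--\beta x\big]=\chi\ln2 .
\end{equation}
This proves the first part of Result 2.

For the converse, let each pulse be a superposition of zero, one and three photons in one mode, with one-photon probability $\mu-\pmul$ and three-photon probability $\pmul/3$. For odd $m$, the eight-level encoder multiplies the amplitude by $e^{i\theta/2}i^{kt}$, where $t=(m-1)/2+v$. Up to an overall phase, the non-vacuum part of the pulse is thus $\sum_{t\in\mathbb Z_4}\sqrt{R_t}\,i^{kt}\ket{\zeta_t}$, with fixed orthonormal vectors $\ket{\zeta_t}$ and
\begin{equation}
R_0=R_1\ge\frac{\mu-\pmul}2,\qquad R_2=R_3=\frac{\pmul}8 .
\end{equation}

Eve uses a deformation of the optimal single-photon attack~\cite{Fuchs}. Take orthonormal probe states $\ket{e_0},\dots,\ket{e_3}$ and set $\ket{g_k^\pm}=(i^k\ket{e_1}\pm i^{-k}\ket{e_3})/\sqrt2$. Her target state is
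\begin{align}
\ket{\Phi_k}={}&\ket{P_k}\big(\sqrt{1-q-y}\,\ket{e_0}+\sqrt y\,\ket{g_k^+}\big)\nonumber\\
&+\ket{P_{k+2}}\big(\sqrt{q-x}\,\ket{e_2}+\sqrt x\,\ket{g_k^-}\big).\label{Phi}
\end{align}
Expanding gives $\ket{\Phi_k}=\sum_ti^{kt}\ket{\eta_t}$, with
\begin{equation}
\begin{aligned}
\ket{\eta_0}&=\ket H\ket{e_+}+\tfrac12(\sqrt y+\sqrt x)\ket V\ket{e_3},\\
\ket{\eta_1}&=\ket V\ket{e_-}+\tfrac12(\sqrt y+\sqrt x)\ket H\ket{e_1},\\
\ket{\eta_2}&=\tfrac12\sqrt d\,\ket V\ket{e_1},\qquad \ket{\eta_3}=\tfrac12\sqrt d\,\ket H\ket{e_3},
\end{aligned}
\end{equation}
and $\ket{e_\pm}=(\sqrt{1-q-y}\,\ket{e_0}\pm\sqrt{q-x}\,\ket{e_2})/\sqrt2$. The $\ket{\eta_t}$ are mutually orthogonal. Their squared norms are $\frac12-\frac d4$ for $t=0,1$ and $\frac d4$ for $t=2,3$, so $\pdet\|\eta_t\|^2\le R_t$. Hence
\begin{equation}\label{kraus}
\sum_t\sqrt{\pdet/R_t}\;\ket{\eta_t}\bra{\zeta_t}
\end{equation}
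is a valid Kraus operator. It produces $\ket{\Phi_k}$ with probability $\pdet$ for every setting, and Eve blocks the pulse otherwise.

The two probe vectors in Eq.~\eqref{Phi} are orthogonal. Bob therefore receives $(1-q)\proj{P_k}+q\proj{P_{k+2}}$, and the probe has entropy $h(q)$ for each $k$. Since $\ket{g^\pm_{k+2}}=-\ket{g_k^\pm}$, the probe state averaged over one basis has eigenvalues $1-q-y$, $y$, $q-x$ and $x$. The difference of the two entropies is $\chi$, which completes the proof of Result 2.

At $q=0$ and $d<1/2$, choosing $\alpha=\ln[(1-d)/d]$ and letting $\beta\to\infty$ after $N\to\infty$ gives the cost $h(d)$. For the one-arm encoder this is attained by a superposition of zero, one and two photons with two-photon probability $\pmul$. Here $t=v$, $R_0\ge1/2$, $R_1=(\mu-\pmul)/2$ and $R_2=\pmul/4$. The target $\ket{P_k}(\sqrt{1-d}\,\ket{e_0}+i^k\sqrt d\,\ket{e_1})$ has orthogonal components $\ket{\eta_t}$ of squared norms $(1-d)/2$, $1/2$ and $d/2$. Eq.~\eqref{kraus} is again valid, and Eve's Holevo information is $h(d)$.

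\subsection{Attack on the four-level modulator}

Lo and Preskill showed that vacuum coherence helps Eve against laser pulses~\cite{LoPreskill05}, and they stressed that their proof needs a setting-independent reference phase~\cite{LoPreskill}. The following attack exploits the same three-dimensional geometry, but causes no errors.

With $z=e^{i\pi/4}$, the states emitted in Result 3 are
\begin{equation}
\ket{\psi_k}=\sqrt{1-\mu}\,\ket0+\sqrt{\mu/2}\,\big(z^k\ket H+z^{3k}\ket V\big).
\end{equation}
They obey $\sum_kb_k\ket{\psi_k}=0$, where the $b_k$ are the coefficients of the monic cubic with roots $1$, $z$ and $z^3$:
\begin{equation}
(b_0,b_1,b_2,b_3)=(1,\;i\sqrt2-1,\;-i\sqrt2-1,\;1).
\end{equation}
The operator $Y=2-\sigma_0+\sigma_1$ is positive, and $\bra{P_k}Y\ket{P_k}=|b_k|^2$. The vectors
\begin{equation}
\ket{\varphi_k}=\frac{i^k}{b_k}\,\ket{P_k}\otimes Y^{1/2}\ket{P_k}
\end{equation}
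are therefore normalized. They obey the same linear relation, because $\sum_ki^k\ket{P_k}\ket{P_k}=0$.

A Kraus operator that maps each $\ket{\psi_k}$ to $\sqrt{\pdet}\,\ket{\varphi_k}$ exists if $\pdet\|\sum_k\gamma_k\varphi_k\|^2\le\|\sum_k\gamma_k\psi_k\|^2$ for all $\gamma\in\mathbb C^4$. It suffices to check this for $\gamma$ orthogonal to $b$. Since $\varphi_k\perp\varphi_{k+2}$, the left side is at most $2\pdet\|\gamma\|^2$. Since $1-\mu\ge\mu/2$, the right side is at least $\frac\mu2\|T\gamma\|^2$, where $T$ is the $3\times4$ matrix with rows $(1)_k$, $(z^k)_k$ and $(z^{3k})_k$. The kernel of $T$ is spanned by $b$. The matrix $TT^\dagger$ has diagonal entries 4 and off-diagonal entries of modulus $1/\sin\frac\pi8$, $1/\cos\frac\pi8$ and 0, so its eigenvalues are $4$ and $4\pm2\sqrt2$. The right side is thus at least $\mu(2-\sqrt2)\|\gamma\|^2$, which gives the stated condition on $\pdet$.

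Eve forwards the first qubit and keeps the second. Bob receives exactly $\ket{P_k}$, with a probability independent of $k$. Within either basis, Eve's two states have overlap $|\bra{P_k}Y\ket{P_{k+2}}|/|b_kb_{k+2}|=1/\sqrt3$. This proves Result 3.

\section{Supplementary}

\subsection{Comparison to state of the art}

Table~\ref{tab:comp} compares the cost of privacy amplification at the Day 1 parameters, $q=0.0404$ and $d=3.53\times10^{-3}$. The GLLP entry is $1-\mathcal A[1-h(q/\mathcal A)]$ with $\mathcal A=1-2d$. The coin entry is $h(q_{\mathrm{ph}})$, where~\cite{LoPreskill}
\begin{align}
q_{\mathrm{ph}}={}&q+4\Delta(1-\Delta)(1-2q)\nonumber\\
&+4(1-2\Delta)\sqrt{\Delta(1-\Delta)q(1-q)}
\end{align}
and $1-2\pdet\Delta$ is the root fidelity between the two basis-averaged states. For the source of Result 2 this fidelity is $1-2(R_2+R_3)$, so $\Delta=d/2$ and $q_{\mathrm{ph}}=0.0798$.

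The numerical frameworks of Refs.~\cite{Wiesemann,Navarrete} are not evaluated here. By Result 2, no method can give an asymptotic cost below $\chi$ for a class of transmitters that contains the one constructed there. For incoherent sources, sharper statistics than those of Ref.~\cite{Zahidy} are already known~\cite{Morrison}. We list our incoherent value only to isolate the price of coherence.

\begin{table}[h]
\centering
\begin{tabular}{l|l|c|c}
Bound & Pulses & $n$ & Cost\\ \hline\hline
This work & coherent, entangled & $\infty$ & 0.356\\
This work & coherent, entangled & $2\times10^5$ & 0.387\\
Coin \cite{LoPreskill} & coherent, independent & $\infty$ & 0.402\\ \hline
GLLP \cite{GLLP} & incoherent & $\infty$ & 0.251\\
This work & incoherent & $2\times10^5$ & 0.282\\
Refs.~\cite{Zahidy,Cai} & incoherent & $2\times10^5$ & $\approx0.47$
\end{tabular}
\caption{Bits removed per sifted bit in privacy amplification, excluding reconciliation. Reconciliation costs a further 0.286 bits in every row.}
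\label{tab:comp}
\end{table}

\subsection{Post-processing}

We now complete the proof of Result 1. A protocol is $\epsilon$-secure if its output is within trace distance $\epsilon$ of the output in which both keys are replaced by one uniform string of the announced length. The counting argument below is standard~\cite{Koashi,Bouman}, as is estimating errors after reconciliation~\cite{Leverrier}. We use the leftover hash lemma~\cite{LHL}: if a possibly subnormalized state has $H_{\min}(Z|E)\ge H$, two-universal hashing of $Z$ to $l$ bits gives a key within trace distance $\frac12\,2^{(l-H)/2}$ of one that is uniform and independent of $E$ and the seed.

Let $\Omega$ record the public data before reconciliation, together with the basis, $S$ and $C$ in each kept round. The basis and $C$ are functions of the actual measurement outcomes, and $S$ acts on a register that is discarded. Measuring them first therefore leaves the protocol unchanged. We give Eve $\Omega$, all rounds that were not kept, and a purification of the whole state. Note that $\Omega$ fixes $n$, the true number of errors, and hence $L$.

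Fix $\Omega$. In each kept round, the space of the setting register and Bob's qubit with given basis and $C$ is two-dimensional. The eigenbases of $D$ and of Alice's bit are mutually unbiased on it. Write the conditional state as $\sum_{\mathbf D}\ket{\mathbf D}\ket{\Psi_{\mathbf D}}$, where the second factor contains Eve's system $E$ and the auxiliary registers. Let $\mathcal D$ be the set of patterns $\mathbf D$ of total weight at most $L\ln2$. Eq.~\eqref{kraft} implies $|\mathcal D|\le2^L$. If $\delta_\Omega$ is the probability of the other patterns, Eq.~\eqref{tail} gives $\mathbb E\,\delta_\Omega\le\epsilon_{\mathrm{ph}}$.

Truncate the state to $\mathcal D$ and normalize it. This changes it by $\sqrt{\delta_\Omega}$ in trace distance; if $\delta_\Omega=1$, the distance bound below is trivial. When Alice obtains the string $\mathbf z$, the remaining systems are left in the unnormalized vector $\ket{\Xi_{\mathbf z}}=\sum_{\mathbf D\in\mathcal D}\langle\mathbf z|\mathbf D\rangle\ket{\Psi_{\mathbf D}}$. Since $|\langle\mathbf z|\mathbf D\rangle|^2=2^{-n}$, the Cauchy--Schwarz inequality gives
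\begin{equation}
\proj{\Xi_{\mathbf z}}\le2^{L-n}\sum_{\mathbf D\in\mathcal D}\proj{\Psi_{\mathbf D}} .
\end{equation}
The sum has unit trace and does not depend on $\mathbf z$. Tracing out the auxiliary registers gives $H_{\min}(Z|E)\ge n-L$.

The syndrome and the verification hash lower this entropy by at most their lengths. Restrict the state, without renormalizing, to the event that Bob accepts and has decoded correctly. This cannot lower the min-entropy. On this event the announced $K$ and the key length are fixed by $\Omega$, so the leftover hash lemma bounds the distance from ideal by $\epsilon_{\mathrm{pa}}$. Undoing the truncation in the real and ideal states adds at most $2\sqrt{\delta_\Omega}$, whose average is at most $2\sqrt{\epsilon_{\mathrm{ph}}}$ by concavity. Acceptance after incorrect decoding has probability at most $\epsilon_{\mathrm{cor}}$, and frames without a key contribute nothing. Authentication adds $\epsilon_{\mathrm{auth}}$ and consumes $\nu_{\mathrm{auth}}$ bits. This proves Result 1 and its variants.

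Table~\ref{tab:par} lists the inputs to Table~\ref{tab:res}. We take $\pdet$ to be the unsifted rate divided by the 72.6 MHz clock rate, and we evaluate a nominal frame with $N=n/(r\pdet)$ and $K=qn$. Then $N\Lambda=ndG$ for Eq.~\eqref{Lam}, and $N\Lambda=2ndG'$ for an incoherent source. For Day 1, the three terms of Eq.~\eqref{L} are $15\,141$, $28\,520$ and $9937$, which gives $L<77\,330$. Verification, authentication and the $\epsilon_{\mathrm{pa}}$ term together cost 192 bits. The SKR is $rl_{\mathrm{key}}/n$ times the unsifted rate.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c}
\textbf{Data} & Day 1 & Day 2\\ \hline
$\pdet$ & $3.540\times10^{-4}$ & $2.713\times10^{-4}$\\
$nd$ & 706.2 & 921.3\\
$K$ & 8080 & 7660\\
$\mathrm{leak}_{\mathrm{EC}}=1.17\,nh(q)$ & 57\,125 & 54\,860\\ \hline\hline
\textbf{Parameters} & Arbitrary source & Incoherent\\ \hline
$(\alpha,\beta)$ & $(2.5,\,3.5)$ & $(3,\,3.25)$\\
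$s$ & 0.024 & 0.025\\
$\lambda_+$ & 0.078890 & 0.048587\\
$\lambda_-$ & 3.529750 & 3.288041\\
$G$ & 0.26596 & $\approx40$\\
$G'$ & 0.01918 & 0.02191
\end{tabular}
\caption{Inputs to Table~\ref{tab:res}. From Ref.~\cite{Zahidy} we take $\mu=0.032$, $\epsilon_{\mathrm{cor}}=6\times10^{-11}$ (34 bits) and $\epsilon_{\mathrm{auth}}=10^{-12}$ (86 bits). With $\epsilon_{\mathrm{ph}}=10^{-22}$ and $\epsilon_{\mathrm{pa}}=10^{-11}$, the total is $\epsilon=9.1\times10^{-11}$ per frame.}
\label{tab:par}
\end{table}

\end{document}
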